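\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hyp}{\textit{Hypothesis}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\F{\mathcal{F}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of well-posedness for the McKean--Vlasov equation of the
parabolic-parabolic Keller--Segel model: The one-dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\noindent
\textbf{Abstract:} Talay and Toma\v{s}evi\'c proved the global well-posedness of a
one-dimensional McKean--Vlasov equation whose drift is a singular space-time convolution of
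the past marginals of the solution. We give a short proof of their theorem. It\^o's formula,
applied to one explicit function, bounds the marginal densities. Girsanov's theorem then shows
that these densities are Lipschitz functions of the drift in $L^2$. One application of
Banach's fixed point theorem gives existence and uniqueness on the whole time interval.
The proof needs only two of the six original conditions on the kernel, and it allows any
initial law and any bounded Borel external drift.

\noindent
\textbf{Classification:} 60H10, 60H30.

\section{Introduction}

On the real line, the parabolic--parabolic Keller--Segel model couples a cell density $\rho$
with the concentration $c$ of the chemical which attracts the cells:
\begin{equation}
\label{KS}
\begin{cases}
\partial_t \rho=\frac12\partial_x^2\rho-\chi\,\partial_x(\rho\,\partial_x c),
 & t>0,\ x\in\R,\\
\partial_t c=\frac12\partial_x^2 c-\lambda c+\rho, & t>0,\ x\in\R,\\
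\rho(0,\cdot)=\rho_0,\quad c(0,\cdot)=c_0.
\end{cases}
\end{equation}
Here $\chi>0$ and $\lambda\geq0$. By solving the second equation for $c$, Talay and
Toma\v{s}evi\'c~\cite{TT} were led to the non-linear stochastic differential equation (SDE)
\begin{equation}
\label{NLSDE}
\begin{cases}
dX_t=b(t,X_t)\,dt+\Big\{\displaystyle\int_0^t (K_{t-s}\ast p_s)(X_t)\,ds\Big\}\,dt+dW_t,
 \quad t\leq T,\\
p_s(y)\,dy=\mathcal{L}(X_s)\ \text{ for } s>0,\quad X_0\sim p_0.
\end{cases}
\end{equation}
If $g_t$ denotes the density of $W_t$, the model~\eqref{KS} corresponds to $p_0=\rho_0$ and to
the coefficients
\begin{equation}
\label{sharp}
K^\sharp_t:=\chi e^{-\lambda t}g_t',\qquad
b^\sharp(t,\cdot):=\chi e^{-\lambda t}\,g_t\ast c_0'.
\end{equation}
Their main theorem~\cite[Thm.~2.3]{TT} states that \eqref{NLSDE} has a unique weak solution up
to any time $T$, for a whole class of singular kernels and with no smallness condition. The
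associated particle system is treated by Jabir, Talay and Toma\v{s}evi\'c~\cite{JTT}. Higher
dimensions are treated, by regularization and under smallness conditions, by
Toma\v{s}evi\'c~\cite{T2} and by Toma\v{s}evi\'c and Woessner~\cite{TW}.

The only earlier proof of this theorem that we know is the one in~\cite{TT}. It first extends a
density estimate of Qian and Zheng~\cite{QZ}, using Sobolev solutions of a parabolic equation,
the It\^o--Krylov formula and the joint law of Brownian motion and its local time. Uniqueness
is then obtained from a non-linear mild Fokker--Planck equation and a singular Gronwall lemma.
Existence is obtained on a short interval by Picard iterations, tightness and a passage to the
limit in a martingale problem. Finally, local solutions are pasted together on path space.

The purpose of this note is to replace all these steps by two estimates and one contraction.
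Let $p^u_t$ be the density at time $t$ of a Brownian motion with a bounded drift $u(t,x)$. The
estimates are
\begin{equation}
\label{two}
\|p^u_t\|_\infty\leq\frac1{\sqrt{2\pi t}}+\sup_{s\leq t}\|u(s,\cdot)\|_\infty,
\qquad
\|p^u_t-p^v_t\|_2\leq C\,\sup_{s\leq t}\|u(s,\cdot)-v(s,\cdot)\|_2 ,
\end{equation}
where $C$ depends on $T$ and on a common bound for $|u|$ and $|v|$. Each one is proved below in
a few lines. The first provides an invariant set of drifts, and the second provides the
contraction.

The first estimate is not new. It is~\cite[Cor.~3.2]{TT}, and the idea of controlling the
non-linear drift through a density bound which is affine in the drift is due to that paper. It
also follows from the optimal bounds which Ba\~nos and Kr\"uhner~\cite{BK} obtained by
stochastic control. Our proof borrows the extremal function of Qian and Zheng and the sign
argument of~\cite{QZ,TT}. The simplification is that this function is a classical solution of
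a Bellman equation, as direct differentiation shows, so that one never has to study the
diffusion from which it comes. This is a verification argument of the usual kind in bang-bang
control; see Bene\v{s}, Shepp and Witsenhausen~\cite{BSW} and~\cite[Sec.~6.5]{KS}.

The second estimate adapts a known method. Mishura and Veretennikov~\cite{MV},
Lacker~\cite{Lacker} and Han~\cite{Han} study McKean--Vlasov equations by means of Girsanov's
theorem, in total variation or in relative entropy. In our setting the kernel is only
controlled in $L^1$. A total variation bound on the marginals thus gives an $L^1$ bound on the
drifts, whereas the entropy is quadratic in the drifts, and the loop does not close. We
close it by using the Hellinger distance in place of total variation. This distance is
classically dominated by the entropy (see e.g.~\cite[Sec.~2.4]{Tsy}), and for bounded densities
it dominates the $L^2$ distance. The exponential weights which make the argument global in time
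go back to Bielecki~\cite{Bie}. They are used for density dependent SDEs by Wang~\cite{Wang},
together with heat kernel estimates, for drifts without memory whose density dependent part is
dominated by a fixed function.

Section~\ref{sec:main} contains the statements. The estimates~\eqref{two} are proved in
Section~\ref{sec:prel} and the theorem in Section~\ref{sec:proof}. Section~\ref{sec:KS}, which
the theorem does not need, returns to the system~\eqref{KS}.

\paragraph*{Notation.} We write $\|\cdot\|_q$ for the norm of $L^q(\R)$. For a Borel function
$u$ on $[0,T]\times\R$, $q\in\{2,\infty\}$ and $\theta\geq0$, we set
$$
\|u\|_{q,t}:=\esssup_{s\leq t}\|u(s,\cdot)\|_q,\qquad
N_{q,\theta}(u):=\esssup_{s\leq T}e^{-\theta s}\|u(s,\cdot)\|_q ,
$$
so that $\|u\|_{q,t}\leq e^{\theta t}N_{q,\theta}(u)$. When a continuous process $X$ has
marginal densities, we use the versions $p_t(x)=\liminf_n\E\,g_{1/n}(x-X_t)$, which are Borel
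in $(t,x)$. Statements of~\cite{TT} are numbered as in its arXiv version.

\section{Main results}
\label{sec:main}

Fix $T>0$. Our only assumption on the kernel is the following one.

\begin{hyp}[H]
The function $K$ is Borel on $(0,T]\times\R$, the norm $k(t):=\|K_t\|_1$ is finite for every
$t$, and
$$
F:=\sup_{0<t\leq T}\int_0^t\frac{k(t-s)}{\sqrt s}\,ds<\infty .
$$
\end{hyp}

These are the conditions (H-1) and (H-4) of~\cite{TT}. They imply
$\int_0^Tk(t)\,dt\leq\sqrt T\,F<\infty$. For a Borel family of functions $p=(p_s)_{0<s\leq T}$,
put
$$
B(t,x;p):=\int_0^t(K_{t-s}\ast p_s)(x)\,ds .
$$
This expression is linear in $p$, and the inequalities of Minkowski and Young give
\begin{equation}
\label{young}
\|B(t,\cdot\,;p)\|_q\leq\int_0^tk(t-s)\,\|p_s\|_q\,ds,\qquad 1\leq q\leq\infty .
\end{equation}
For $q=\infty$, the right-hand side bounds $|B(t,x;p)|$ at every point $x$.

\begin{mydef}
\label{def:weak}
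A weak solution to~\eqref{NLSDE} up to time $T$ consists of a filtered probability space
carrying a Brownian motion $W$ and a continuous adapted process $X$ such that:
\begin{enumerate}
\item $X_0$ has law $p_0$, and for $t>0$ the variable $X_t$ has a density $p_t$ with
\begin{equation}
\label{dens}
\sup_{0<t\leq T}\sqrt t\,\|p_t\|_\infty<\infty .
\end{equation}
\item Almost surely, $X_t=X_0+\int_0^t\big(b(s,X_s)+B(s,X_s;p)\big)\,ds+W_t$ for all $t\leq T$.
\end{enumerate}
Uniqueness means that the law of $X$ is the same for all weak solutions.
\end{mydef}

By~\eqref{young} and~(H), the drift $B(\cdot,\cdot\,;p)$ of any weak solution is bounded.

\begin{theorem}
\label{mainTh}
Let $p_0$ be a probability measure on $\R$ and let $b$ be a bounded Borel function on
$[0,T]\times\R$. If (H) holds, then \eqref{NLSDE} has a unique weak solution up to time $T$.
\end{theorem}

\begin{remark}
This statement contains~\cite[Thm.~2.3]{TT}, where $p_0$ has a density,
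$b\in L^\infty([0,T]\times\R)$ is continuous in $x$, and $K$ satisfies four more conditions.
Indeed, such a $b$ agrees almost everywhere with a bounded Borel function, and a change of $b$
on a null set does not affect the equation since the marginals have densities. The definition
in~\cite{TT} also asks that $b(\cdot,x)$ be integrable for each $x$, which is automatic for
such a $b$.
\end{remark}

For completeness we also recover the two consequences drawn in~\cite[Cor.~2.4 and~2.6]{TT}.

\begin{cor}
\label{cor:L2}
Under the assumptions of Theorem~\ref{mainTh}, suppose that
$\int_0^t\|K_{t-s}\|_2\,s^{-1/4}ds$ is bounded for $t\in(0,T]$. Then the theorem remains true
when~\eqref{dens} is replaced by $\sup_{0<t\leq T}t^{1/4}\|p_t\|_2<\infty$.
\end{cor}

\begin{mydef}
\label{def:KS}
A solution to~\eqref{KS} on $[0,T]$ is a pair $(\rho,c)$, where $(\rho_t)$ is a Borel family of
probability densities satisfying~\eqref{dens} and $c\in L^\infty([0,T];C^1_b(\R))$, such that
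for $0<t\leq T$
\begin{align}
\rho_t&=g_t\ast\rho_0-\chi\int_0^tg'_{t-s}\ast\big(\partial_xc(s,\cdot)\,\rho_s\big)\,ds
\quad\text{as distributions}, \label{mildrho}\\
c(t,\cdot)&=e^{-\lambda t}g_t\ast c_0+\int_0^te^{-\lambda(t-s)}g_{t-s}\ast\rho_s\,ds .
\label{mildc}
\end{align}
\end{mydef}

\begin{cor}
\label{cor:KS}
Let $\rho_0$ be a probability density and let $c_0\in C^1_b(\R)$. For all $\chi>0$,
$\lambda\geq0$ and $T>0$, the system~\eqref{KS} has exactly one solution on $[0,T]$. Its first
component is the family of marginal densities of the solution to~\eqref{NLSDE} with
$p_0=\rho_0$ and the coefficients~\eqref{sharp}.
\end{cor}

\section{Preliminary: Two density estimates}
\label{sec:prel}

We use the following standard form of Girsanov's
theorem~\cite[Chap.~5, Prop.~3.6 and~3.10]{KS}. Let $w$ be the canonical process on
$\mathcal C([0,T];\R)$, with its filtration $(\F_t)$, and let $\Q$ be the law of a Brownian
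motion with initial law $p_0$. For a bounded Borel function $u$ on $[0,T]\times\R$, define
$$
d\P^u:=\exp\Big(\int_0^Tu(s,w_s)\,dw_s-\frac12\int_0^Tu(s,w_s)^2\,ds\Big)\,d\Q .
$$
Under $\P^u$, the variable $w_0$ has law $p_0$ and $W^u_t:=w_t-w_0-\int_0^tu(s,w_s)\,ds$ is a
Brownian motion. Moreover, every weak solution to the linear SDE $dX_t=u(t,X_t)\,dt+dW_t$,
$X_0\sim p_0$, has law $\P^u$.

Under $\Q$, the variable $w_t$ has a density for $t>0$. Hence it has a density $p^u_t$ under
$\P^u$, and $\P^u$ does not change when $u$ is modified on a Lebesgue null set. We write $\E^u$
for the expectation under $\P^u$.

\begin{proposition}
\label{prop:sup}
For every bounded Borel function $u$ and every $t\in(0,T]$,
$$
\|p^u_t\|_\infty\leq\frac1{\sqrt{2\pi t}}+\|u\|_{\infty,t}.
$$
\end{proposition}

\begin{proof}
Let $\beta:=\|u\|_{\infty,t}$. We may assume that $|u|\leq\beta$ everywhere on
$[0,t]\times\R$. For $r>0$ set
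$$
h(r,z):=g_r(z)+\beta\int_z^\infty g_r(a)\,da,\qquad \psi(r,x):=h(r,|x|-\beta r).
$$
One has $\partial_rh=\frac12\partial_z^2h$ and $\partial_zh=-\frac{z+\beta r}{r}\,g_r(z)$. Thus
$\partial_x\psi=-\frac xr\,g_r(|x|-\beta r)$, which is continuously differentiable in $x$,
including at $x=0$. Therefore $\psi$ is of class $C^{1,2}$ on $(0,\infty)\times\R$ and
\begin{equation}
\label{bellman}
\partial_r\psi=\Big(\frac12\partial_z^2h-\beta\,\partial_zh\Big)(r,|x|-\beta r)
=\frac12\partial_x^2\psi+\beta\,|\partial_x\psi| .
\end{equation}
Since $g_r(|x|-\beta r)=e^{\beta|x|-\beta^2r/2}g_r(x)$, we also have
\begin{equation}
\label{psibounds}
e^{-\beta^2r/2}\,g_r(x)\leq\psi(r,x)\leq\frac1{\sqrt{2\pi r}}+\beta .
\end{equation}

Fix $y\in\R$ and $\varepsilon>0$, and apply It\^o's formula under $\P^u$ to
$\psi(t+\varepsilon-s,w_s-y)$ for $0\leq s\leq t$. By~\eqref{bellman}, the drift of this
process is $u\,\partial_x\psi-\beta|\partial_x\psi|\leq0$. The stochastic integral is a
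martingale, because $\partial_x\psi$ is bounded on $[\varepsilon,t+\varepsilon]\times\R$.
Together with~\eqref{psibounds}, this gives
$$
e^{-\beta^2\varepsilon/2}\,(g_\varepsilon\ast p^u_t)(y)
\leq\E^u\psi(\varepsilon,w_t-y)
\leq\E^u\psi(t+\varepsilon,w_0-y)
\leq\frac1{\sqrt{2\pi t}}+\beta .
$$
Let $\varepsilon$ tend to $0$ to conclude.
\end{proof}

\begin{proposition}
\label{prop:L2}
Let $u$ and $v$ be Borel functions bounded by $\beta$, and set $L:=1+\beta\sqrt T$. For every
$t\in(0,T]$,
$$
\|p^u_t-p^v_t\|_2\leq2L\,\|u-v\|_{2,t}.
$$
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sup}, both $p^u_s$ and $p^v_s$ are bounded by $L/\sqrt s$. The density
of $\P^v$ with respect to $\P^u$ on $\F_t$ is
$$
Z=\exp\Big(\int_0^t(v-u)(s,w_s)\,dW^u_s-\frac12\int_0^t(v-u)^2(s,w_s)\,ds\Big),
$$
and $\E^u[Z\,|\,w_t]=(p^v_t/p^u_t)(w_t)$. Jensen's inequality and
$\sqrt z\geq1+\frac12\log z$ give
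$$
\int_\R\sqrt{p^u_tp^v_t}\,dx=\E^u\sqrt{\E^u[Z\,|\,w_t]}\geq\E^u\sqrt Z
\geq1-\frac14\,\E^u\!\int_0^t(v-u)^2(s,w_s)\,ds .
$$
Consequently,
$$
\big\|\sqrt{p^u_t}-\sqrt{p^v_t}\big\|_2^2=2-2\int_\R\sqrt{p^u_tp^v_t}\,dx
\leq\frac12\int_0^t\frac L{\sqrt s}\,\|(v-u)(s,\cdot)\|_2^2\,ds
\leq L\sqrt t\,\|u-v\|_{2,t}^2 .
$$
Finally,
$(p^u_t-p^v_t)^2=(\sqrt{p^u_t}+\sqrt{p^v_t})^2(\sqrt{p^u_t}-\sqrt{p^v_t})^2
\leq\frac{4L}{\sqrt t}\,(\sqrt{p^u_t}-\sqrt{p^v_t})^2$, and the result follows by integration.
\end{proof}

\section{Proofs of Theorem~\ref{mainTh} and Corollary~\ref{cor:L2}: A global contraction}
\label{sec:proof}

For a bounded Borel function $v$ on $[0,T]\times\R$, set
$$
\Phi v(t,x):=B(t,x;p^{b+v}).
$$
This function depends only on the almost everywhere class of $v$. Let
$\kappa(\theta):=\int_0^Te^{-\theta r}k(r)\,dr$. As $k$ is integrable, $\kappa(\theta)\to0$
when $\theta\to\infty$. In addition,
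\begin{equation}
\label{weight}
\int_0^tk(t-s)\,e^{\theta s}\,ds\leq e^{\theta t}\kappa(\theta),\qquad t\leq T.
\end{equation}

\subsection{Proof of Theorem~\ref{mainTh}}

\paragraph*{1. An invariant set.}
Fix $\theta\geq0$ such that $\kappa(\theta)\leq\frac12$, and let $b_0:=\sup|b|$ and
$A:=(1+b_0\sqrt T)F$. For every bounded $v$, Proposition~\ref{prop:sup} gives
$$
\|p^{b+v}_s\|_\infty\leq\frac{1+b_0\sqrt T}{\sqrt s}+e^{\theta s}N_{\infty,\theta}(v).
$$
By~\eqref{young}, (H) and~\eqref{weight}, it follows that
$|\Phi v(t,x)|\leq A+\frac12e^{\theta t}N_{\infty,\theta}(v)$ for all $(t,x)$. Hence
\begin{equation}
\label{apriori}
N_{\infty,\theta}(\Phi v)\leq A+\tfrac12N_{\infty,\theta}(v).
\end{equation}
By~\eqref{young} with $q=1$ we also have $\|\Phi v(t,\cdot)\|_1\leq\kappa(0)$. Being bounded
in both $L^1(\R)$ and $L^\infty(\R)$, the function $\Phi v$ belongs to
$L^\infty(0,T;L^2(\R))$. Therefore $\Phi$ maps the set
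$$
S:=\big\{v\in L^\infty(0,T;L^2(\R)):\ N_{\infty,\theta}(v)\leq2A\big\}
$$
into itself, and by~\eqref{apriori} every bounded fixed point of $\Phi$ lies in $S$. The set
$S$ contains $0$. It is closed in $L^\infty(0,T;L^2(\R))$, since a convergent sequence in this
space has an almost everywhere convergent subsequence.

\paragraph*{2. Contraction.}
For $v\in S$, the drift $b+v$ is bounded almost everywhere by $\beta:=b_0+2Ae^{\theta T}$. Let
$L:=1+\beta\sqrt T$ and fix $\mu\geq0$ such that $2L\kappa(\mu)\leq\frac12$. For
$v,\tilde v\in S$, Inequality~\eqref{young} with $q=2$, Proposition~\ref{prop:L2}
and~\eqref{weight} give
$$
\|(\Phi v-\Phi\tilde v)(t,\cdot)\|_2
\leq2L\int_0^tk(t-s)\,\|v-\tilde v\|_{2,s}\,ds
\leq\tfrac12\,e^{\mu t}N_{2,\mu}(v-\tilde v).
$$
Thus $\Phi$ is a contraction of $S$ for $N_{2,\mu}$, which is an equivalent norm on
$L^\infty(0,T;L^2(\R))$. By Banach's theorem and Step~1, $\Phi$ has exactly one bounded fixed
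point $v^\ast$, up to equality almost everywhere.

\paragraph*{3. Conclusion.}
Let $u:=b+\Phi v^\ast$. Since $u=b+v^\ast$ almost everywhere, we have $p^u=p^{b+v^\ast}$, and
so $u=b+B(\cdot,\cdot\,;p^u)$ everywhere. Proposition~\ref{prop:sup} shows that $p^u$
satisfies~\eqref{dens}. Hence $(w,W^u)$ is a weak solution to~\eqref{NLSDE} under $\P^u$.

Conversely, let $X$ be a weak solution with marginal densities $p$, and let
$v:=B(\cdot,\cdot\,;p)$. This function is bounded, and $X$ solves the linear SDE with drift
$b+v$. The law of $X$ is therefore $\P^{b+v}$. In particular $p=p^{b+v}$, which gives
$v=\Phi v$. By Step~2, $v=v^\ast$ almost everywhere, and the law of $X$ is $\P^{b+v^\ast}$.
\qed

\subsection{Proof of Corollary~\ref{cor:L2}}

As in~\cite{TT}, it suffices to see that the two notions of solution coincide.
Condition~\eqref{dens} implies the $L^2$ condition, because $\|p_t\|_2^2\leq\|p_t\|_\infty$.
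Conversely, under the $L^2$ condition the Cauchy--Schwarz inequality shows that
$B(\cdot,\cdot\,;p)$ is bounded, and Proposition~\ref{prop:sup} then yields~\eqref{dens}.
\qed

\section{Application to the one-dimensional Keller--Segel model}
\label{sec:KS}

We now prove Corollary~\ref{cor:KS}. The function $b^\sharp$ is bounded. Since
$\|g_t'\|_1\leq t^{-1/2}$, the kernel $K^\sharp$ satisfies (H) with $F\leq\pi\chi$. Thus
Theorem~\ref{mainTh} applies.

Let $(\rho_t)$ be any Borel family of probability densities satisfying~\eqref{dens}, and define
$c$ by~\eqref{mildc}. For some constant $C$, the $C^1$ function $g_{t-s}\ast\rho_s$ is bounded
by $C/\sqrt s$ and its derivative by $C/\sqrt{s(t-s)}$. By dominated convergence,
$c\in L^\infty([0,T];C^1_b(\R))$ and
$$
u:=\chi\,\partial_xc=b^\sharp+B(\cdot,\cdot\,;\rho),
$$
where $B$ is built from $K^\sharp$. So $(\rho,c)$ solves~\eqref{KS} if and only if $\rho$
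solves the linear equation
\begin{equation}
\label{linear}
q_t=g_t\ast\rho_0-\int_0^tg'_{t-s}\ast\big(u(s,\cdot)\,q_s\big)\,ds,\qquad0<t\leq T.
\end{equation}

The family $p^u$ solves~\eqref{linear}. Indeed, for $f\in C_c^\infty(\R)$, It\^o's formula
applied to $(g_{t-s}\ast f)(w_s)$ gives
$$
\int_\R f\,p^u_t\,dx=\int_\R(g_t\ast f)\,\rho_0\,dx
+\int_0^t\!\int_\R(g'_{t-s}\ast f)\,u(s,\cdot)\,p^u_s\,dx\,ds ,
$$
which is~\eqref{linear} tested against $f$, because $g_t$ is even and $g'_{t-s}$ is odd. If
$q$ is another family of probability densities solving~\eqref{linear}, then
$\delta(t):=\|q_t-p^u_t\|_1\leq2$ satisfies
$\delta(t)\leq\|u\|_{\infty,T}\int_0^t(t-s)^{-1/2}\delta(s)\,ds$. For $\mu>0$, the finite
number $m:=\sup_{t\leq T}e^{-\mu t}\delta(t)$ thus satisfies
$m\leq\|u\|_{\infty,T}\sqrt{\pi/\mu}\;m$. Taking $\mu$ large gives $\delta=0$.

Consequently, $(\rho,c)$ solves~\eqref{KS} if and only if $\rho=p^u$ with
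$u=b^\sharp+B(\cdot,\cdot\,;\rho)$. This holds if and only if $\rho$ is the family of marginal
densities of a weak solution to~\eqref{NLSDE}. By Theorem~\ref{mainTh} there is exactly one
such family, and it determines $c$ through~\eqref{mildc}.
\qed

\end{document}
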